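\documentclass{lmcs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}

\theoremstyle{plain}\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}\newtheorem{con}[thm]{Construction}

\newcommand{\Th}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\happly}{\mathsf{happly}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\fapp}{\mathsf{funext}\text{-}\mathsf{app}}
\newcommand{\Singl}{\mathsf{Singl}}
\newcommand{\tm}{\mathsf{tm}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\QTy}{\overline{\mathsf{Ty}}}
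\newcommand{\QTm}{\overline{\mathsf{Tm}}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{A short proof of the coherence theorem for strict equalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bocquet's coherence theorem reduces the conservativity of new strict equalities, over a type theory with $\Pi$-types, to the acyclicity of a freely generated higher congruence.
  We give a self-contained proof that uses one quotient and one model, in which outer equalities are the inner equalities that become reflexivity in the strong theory.
  We assume that function extensionality computes strictly on reflexivity in the strong theory.
  This hypothesis is absent from the printed statement, but we show that the original proof needs it too.
  Without it, we prove conservativity for inhabitation only.
\end{abstract}

\maketitle

\section{Introduction}

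Turning an internal equality of a type theory into a strict one removes transports from terms, and one would like to know that it changes nothing else.
Hofmann~\cite{Hof96} proved this for equality reflection, assuming uniqueness of identity proofs (UIP) and function extensionality.
His method is to quotient the weak theory until it models the strong one.
Syntactic versions are due to Oury~\cite{Our05} and to Winterhalter, Sozeau and Tabareau~\cite{WST19}.
Kapulkin and Li~\cite{KL25} prove it as a Morita equivalence in the sense of Isaev~\cite{Isa18}, and Spadetto~\cite{Spa25} treats weak computation rules, for judgements about h-sets.

Bocquet~\cite{Boc20} found a substitute for UIP.
Let $\Th_s$ be obtained from $\Th_w$ by making a family $\Th_e$ of internal equalities strict.
He adds to $\Th_w$ an outer layer of identity types, freely generated by $\Th_e$, and calls the result \emph{acyclic} when its outer loops are trivial.
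His main theorem~\cite[Theorem 8.4]{Boc20} derives the Morita equivalence of $\Th_w$ and $\Th_s$ from acyclicity, when $\Th_w$ has $\Pi$-types with a strict $\beta$-rule and $\Th_e$ contains the computation rule of identity types.
We know of no other proof.
The sequel~\cite{Boc23} generalizes the quotient half of the argument, and states the other half as a conjecture in its more general setting.

The original proof lifts identity types to telescopes, takes a quotient, and builds three models of the two-level theory.
The first reads outer equality as strict equality, and the second reads it as inner equality.
The third, which is the hardest step, is a displayed model over the two-level syntax, valued in an internal quotient, that compares every term with its image in the second.
We replace all three by a single model, whose type formers take three lines to define.
It involves neither the two-level syntax, nor a quotient, nor acyclicity.
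We also obtain the quotient without identity types on telescopes.

One hypothesis needs comment.
We call $\Th_s$ \emph{regular} when both path induction and function extensionality compute strictly on reflexivity (Definition~\ref{def:regular}).
This holds when $\Th_e$ contains the computation rules of identity types and of $\Pi$-types.
The printed statement of~\cite[Theorem 8.4]{Boc20} mentions only the former, although the closing discussion of that paper refers to both.
The extensionality case of its displayed model is omitted there, and we show in Remark~\ref{rem:needed} that this case can be completed only if $\Th_s$ is regular.
So we cover every case that the original argument covers.
\emph{We do not prove the printed statement for non-regular $\Th_s$, and we do not know whether it is true.}
For such theories we prove the weaker Corollary~\ref{cor:nonregular}.

\subsection*{Outline of the paper}

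Section~\ref{sec:background} recalls the definitions of~\cite{Boc20}; none of its results are used in our proofs.
In Section~\ref{sec:quotient} we quotient an acyclic model, and in Section~\ref{sec:kernel} we construct our model of the two-level theory.
Section~\ref{sec:main} combines them.

\begin{thm*}[Simplified statement of Theorem~\ref{thm:main}]
  Let $\Th_w$ have cumulative universes, weak identity types and $\Pi$-types with a strict $\beta$-rule, and let $\Th_s$ be a regular equational extension of it.
  If $L_{w,2,e}\,\CW$ is acyclic for every cellular model $\CW$, then $\Th_w$ and $\Th_s$ are Morita equivalent.
\end{thm*}

\section{Background}\label{sec:background}

\subsection{Type theories and their models}

Models are categories with families (CwFs), and morphisms preserve all structure strictly.
The symbol $=$ always denotes strict equality, and weakenings are left implicit.
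Types have levels $n\in\mathbb N$, and each type has a lift to the next level, with a natural bijection on terms.
We identify the types of level $n$ with the terms of a universe $\UU_n$, so statements about terms also apply to types.

A theory is presented by operations and equations.
Over a context $\Gamma$, each of them takes a finite list of \textbf{arguments} $m_1,\dots,m_k$, where $m_i$ is a term over an extension of $\Gamma$ by a telescope $\Delta_i$.
Both $\Delta_i$ and the type of $m_i$ are computed from the previous arguments by earlier operations.
Operations commute with substitution.

We fix such a theory $\Th_w$, containing at least the following structures.
\begin{itemize}
  \item \textbf{Weak identity types}: $\Id$, $\refl$, a based eliminator $\J(P,d,p)$ into all levels, and paths $\J_\beta:\Id(\J(P,d,\refl),d)$.
    Composition, inverses, $\ap$ and $\happly$ are defined from $\J$ as usual.
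  \item \textbf{$\Pi$-types with a strict $\beta$-rule} $(\lambda b)\,a=b[a]$ at each level, with an extensionality structure.
    Given $f,g:\Pi(A,B)$, $h:\Pi(x:A).\,\Id(f\,x,g\,x)$ and $a:A$, and writing $\rho_f$ for $\lambda x.\,\refl_{f\,x}$, this consists of
    \begin{align*}
      \funext(h)&:\Id(f,g), & \fapp(h,a)&:\Id(\happly(\funext(h),a),\,h\,a),\\
      \funext_\beta(f)&:\Id(\funext(\rho_f),\refl), & \fapp_\beta(f,a)&:\Id(\fapp(\rho_f,a),\,\kappa).
    \end{align*}
    Here $\kappa$ is the path obtained from $\funext_\beta$ and $\J_\beta$.
\end{itemize}
We assume neither $\Sigma$-types nor an $\eta$-rule.

The \textbf{contextual core} $\CC_0$ of a model $\CC$ has the closed telescopes of $\CC$ as contexts, and inherits its substitutions and terms from $\CC$.
The model is \textbf{contextual} if $\CC_0\to\CC$ is an isomorphism.
Any morphism from a contextual model to $\CC$ factors through $\CC_0$.
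A model is \textbf{cellular} if it is obtained from the initial model by freely adjoining terms, in countably many stages.
Cellular models are contextual, and the \textbf{cofibrant} models are their retracts.

A morphism $F:\CC\to\CD$ is a \textbf{strong contextual equivalence} if, for every type $A$ over a context $\Gamma$ of $\CC$ and every $a:FA$ over $F\Gamma$, there is $a_0:A$ with $Fa_0=a$.
It is a \textbf{weak contextual equivalence} if there is always $a_0:A$ with $\Id(Fa_0,a)$ inhabited.
The lifting of types is the special case $A=\UU_n$.

\subsection{Equational extensions and acyclicity}

We fix a family $\Th_e$ of \textbf{marked equations}, that is, of terms $p:\Id(a,b)$ depending on finite lists of arguments.
The theory $\Th_s$ adds the equations $a=b$ and $p=\refl$ for each of them.

\begin{defi}[{\cite[Definitions 7.1, 7.3 and 7.4]{Boc20}}]
  The theory $\Th_{w,2,e}$ extends $\Th_w$, whose types and terms are now called \textbf{inner}, by a family of \textbf{outer} types and terms with the following structure.
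  \begin{enumerate}
    \item For each inner type $A$, an outer type $\tm\,A$ whose terms are in natural bijection with those of $A$.
    \item Weak identity types $\Id^o$.
      Contexts can be extended by singletons $(y,p):\Singl^o(x)$, where $p:\Id^o(x,y)$, but need not be extensible by other outer types.
    \item Types $\Pi^o(A,B)$ for $A$ inner and $B$ outer, with a strict $\beta$-rule and an extensionality structure.
    \item For each marked $p:\Id(a,b)$, operations $\widehat p:\Id^o(a,b)$ and $\widetilde p:\Id^o(p,[\widehat p])$.
      Here $[e]:\Id(a,b)$ denotes the transport of $\refl$ along $e:\Id^o(a,b)$.
  \end{enumerate}
  A model is \textbf{acyclic} if, in every context, $\Id^o(e,\refl^o)$ is inhabited for every inner term $a$ and every loop $e:\Id^o(a,a)$.
\end{defi}

These theories are generalized algebraic, so the forgetful functors to models of $\Th_w$ have left adjoints $L_s$ and $L_{w,2,e}$.
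We write $\eta:\CW\to L_s\CW$ and $\iota:\CW\to L_{w,2,e}\CW$ for the units.
The theories $\Th_w$ and $\Th_s$ are \textbf{Morita equivalent} if $\eta$ is a weak contextual equivalence for every cofibrant contextual $\CW$.

\subsection{Regular models}

\begin{defi}\label{def:regular}
  A model of $\Th_w$ is \textbf{regular} if it satisfies $\J(P,d,\refl)=d$ and $\J_\beta=\refl$, and if the four extensionality operations are equal to $\refl$ whenever $f=g$ is an abstraction $\lambda b$ and $h=\rho_f$.
  The theory $\Th_s$ is regular if all its models are.
\end{defi}

If $\J_\beta$, $\funext_\beta$ and $\fapp_\beta$ are marked, then $\Th_s$ is regular, because the first two markings force $\kappa=\refl$.

As in~\cite[Construction 8.2]{Boc20}, we will form $\Pi$-types across levels.
The next lemma justifies this and has no other role.

\begin{lem}\label{lem:levels}
  For $A$ of level $n$ and $B$ of level $m$, a type $\Pi(A,B)$ of level $\max(n,m)$, with a strict $\beta$-rule and an extensionality structure, is definable in $\Th_w$.
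  In a regular model, it satisfies the equations of Definition~\ref{def:regular}.
\end{lem}
\begin{proof}
  If $n\le m$, lift $A$.
  Otherwise lift $B$, and define abstraction and application through the bijections $\uparrow$ and $\downarrow$ on terms.
  We mark the new operations with a prime.

  Put $\funext'(h)=\funext(\lambda x.\,\ap_\uparrow(h\,x))$.
  Applying $\funext$ to $\J_\beta$ gives a path from $\lambda x.\,\ap_\uparrow(\refl)$ to $\lambda x.\,\refl$, and together with $\funext_\beta$ this gives $\funext'_\beta$.
  Path induction connects $\happly'(p,a)$ to $\ap_\downarrow(\happly(p,a))$, and $\ap_\downarrow(\ap_\uparrow u)$ to $u$.
  Hence $\fapp$ yields a term $E(h,a)$ of the type required of $\fapp'$.
  For paths $u$ out of $f\,a$, define $\ell(u):\Id(u,u)$ by path induction, with base case $E(\rho_f,a)^{-1}\cdot\kappa'$.
  Put $\fapp'(h,a)=E(h,a)\cdot\ell(h\,a)$.
  Then $\J_\beta$ and the groupoid laws give $\fapp'_\beta$.

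  In a regular model, when $f=g$ is an abstraction and $h=\rho_f$, Definition~\ref{def:regular} reduces each of these paths in turn to $\refl$.
\end{proof}

\section{The quotient of an acyclic model}\label{sec:quotient}

In this section $\CC$ is an acyclic model of $\Th_{w,2,e}$.
We carry out Hofmann's quotient construction.
The relation $\sim$, the use of presheaves, and the encoding of binders by $\Pi$-types are taken from~\cite[Construction 7.5, Proposition 4.17, Theorem 6.4]{Boc20}.
The difference is that we check compatibility one variable at a time.

Write $x\approx y$ when $\Id^o(x,y)$ is inhabited.
By outer path induction, this is an equivalence relation, and it is respected by every construction on outer terms that commutes with substitution.
An outer path $e:\Id^o(A,B)$ between inner types transports $a:A$ to $e_*a:B$.
We have $\refl^o_*a\approx a$ by $\J^o_\beta$, and $(e\cdot e')_*a\approx e'_*e_*a$ by induction on $e'$.
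Acyclicity is used only through its consequence
\begin{equation}\label{eq:loop}
  e_*a\approx a\qquad\text{for every loop } e:\Id^o(A,A).
\end{equation}

\begin{defi}
  For inner terms $a:A$ and $b:B$ in the same context and at the same level, we write $a\sim b$ if $e_*a\approx b$ for some $e:\Id^o(A,B)$.
  Lists of terms are compared componentwise.
\end{defi}

\begin{lem}\label{lem:basic}\hfill
  \begin{enumerate}
    \item The relation $\sim$ is an equivalence relation, is stable under substitution, and coincides with $\approx$ on terms of the same type.
    \item If $A\sim B$ and $a:A$, then $a\sim b$ for some $b:B$.
    \item Every inner term $u$ over $\Gamma,(y,p):\Singl^o(x)$ satisfies $u\sim u[x,\refl^o]$.
    \item If $b\sim b'$ have the same type over $\Gamma.A$, then $\lambda b\sim\lambda b'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Stability is clear, and reflexivity and transitivity are the two laws of transport above.
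  If $e_*a\approx b$, then $(e^{-1})_*b\approx(e\cdot e^{-1})_*a\approx a$ by~\eqref{eq:loop}, which gives symmetry.
  The last claim also follows from~\eqref{eq:loop}.

  (2) By (1) there is $e:\Id^o(A,B)$. Take $b=e_*a$.

  (3) Let $B$ be the type of $u$, and let $u_0:B_0$ be the instance at $(x,\refl^o)$.
  Path induction gives $e:\Id^o(B_0,B)$.
  A second path induction gives $e_*u_0\approx u$: its base case is~\eqref{eq:loop} for the loop $e[x,\refl^o]$.

  (4) By (1) and $\funext^o$ we have $\lambda^o b\approx\lambda^o b'$.
  Apply $f\mapsto\lambda x.\,\app^o(f,x)$.
\end{proof}

\begin{lem}\label{lem:subst}
  Let $\Delta$ be a telescope of inner types over $\Gamma$, and $t$ an inner term over $\Gamma.\Delta$.
  If $\delta\sim\delta'$ are sections of $\Delta$, then $t[\delta]\sim t[\delta']$.
\end{lem}
\begin{proof}
  We use strong induction on the length $n$ of $\Delta$, the case $n=0$ being trivial.
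  Write $\Delta=(x:A),\Delta'$, and $\delta=(a,\vec b)$, $\delta'=(a',\vec b')$.
  Choose $e:\Id^o(a,a')$.

  Over $\Gamma,(y,p):\Singl^o(a)$, we build a section $\vec c$ of $\Delta'[y]$ with $\vec c\sim\vec b$.
  Suppose that its first $k<n$ components $c_{\le k}$ have been built.
  For any term $u$ over $\Gamma$, $x$ and the first $k$ variables of $\Delta'$, Lemma~\ref{lem:basic}(3) and the induction hypothesis at length $k$ give
  \begin{equation}\label{eq:step}
    u[y,c_{\le k}]\;\sim\;u\bigl[a,c_{\le k}[a,\refl^o]\bigr]\;\sim\;u[a,b_{\le k}].
  \end{equation}
  If $k<n-1$, take for $u$ the next type of $\Delta'$; then Lemma~\ref{lem:basic}(2) provides $c_{k+1}$.

  When $k=n-1$, take $u=t$ in~\eqref{eq:step} and substitute $(a',e)$ for $(y,p)$.
  We get $t[a,\vec b]\sim t[a',\vec c\,[a',e]]$.
  Now $\vec c\,[a',e]\sim\vec b\sim\vec b'$, so the induction hypothesis for $\Delta'[a']$ relates the last term to $t[a',\vec b']$.
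\end{proof}

\begin{lem}\label{lem:lambda}
  Let $A\sim A'$ be types over $\Gamma$, and let $b:B$ and $b':B'$ be terms over $\Gamma.A$ and $\Gamma.A'$.
  Suppose that over $\Gamma,x':A'$ there is a term $u:A$ with $u\sim x'$ and $b[u]\sim b'$.
  Then $\lambda b\sim\lambda b'$.
\end{lem}
\begin{proof}
  Suppose first that $(A,B)$ and $(A',B')$ are the instances, at sections $\xi\sim\xi'$ of some telescope $\Xi$, of a single type and family over $\Xi$.
  We apply Lemma~\ref{lem:subst} three times, to $\Xi$ and to its extensions by a function and an argument.
  First, $\Pi(A,B)\sim\Pi(A',B')$, so there is $g:\Pi(A',B')$ with $g\sim\lambda b$.
  Second, $g\,x'\sim(\lambda b)\,u=b[u]\sim b'$.
  Third, using also Lemma~\ref{lem:basic}(4),
  \[ \lambda b\;=\;\lambda x.\,(\lambda b)\,x\;\sim\;\lambda x'.\,g\,x'\;\sim\;\lambda b'. \]

  With $\Xi=(X:\UU)$, this proves the lemma when $b$ and $b'$ are types.
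  In general we have $B[u]\sim B'$, so that case gives $\lambda B\sim\lambda B'$.
  We can then take $\Xi=(X:\UU,\,Y:X\to\UU)$, with $\xi=(A,\lambda B)$ and $\xi'=(A',\lambda B')$.
\end{proof}

Let $\CC_0$ be the contextual core of the inner layer of $\CC$.

\begin{prop}\label{prop:quotient}
  There are a model $\CQ$ of $\Th_s$ and a strong contextual equivalence $q:\CC_0\to\CQ$ such that every morphism $K:\CC_0\to\CD$ of models of $\Th_w$ that identifies $\sim$-related terms factors through $q$.
\end{prop}
\begin{proof}
  \emph{The CwF.}
  Let $\QTm$ and $\QTy$ be the presheaves on $\CC_0$ of $\sim$-classes of terms and of types.
  Related terms have related types, so there is a typing map $\tau:\QTm\to\QTy$.
  For a context $\Gamma=(A_1,\dots,A_n)$, let $|\Gamma|\subseteq\QTm{}^n$ be the presheaf of componentwise classes of substitutions into $\Gamma$.
  By Lemma~\ref{lem:subst}, a term $t$ over $\Gamma$ induces a natural map $|t|:|\Gamma|\to\QTm$.
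  A natural map out of $|\Gamma|$ is determined by its value at the class of $\id_\Gamma$.
  Hence every natural map $|\Gamma|\to\QTm$ is $|t|$ for some $t$, unique up to $\sim$, and likewise for types and substitutions.
  By Lemma~\ref{lem:basic}(2),
  \begin{equation}\label{eq:ext}
    |\Gamma.A|=\{(\gamma,\alpha)\in|\Gamma|\times\QTm \;:\; \tau(\alpha)=|A|(\gamma)\}.
  \end{equation}

  The contexts of $\CQ$ are the lists $q\Gamma=(|A_1|,\dots,|A_n|)$.
  By~\eqref{eq:ext}, this list determines $|\Gamma|$.
  Substitutions, types and terms are the natural maps $|\Delta|\to|\Gamma|$, $|\Gamma|\to\QTy$ and $|\Gamma|\to\QTm$, with typing given by $\tau$.
  Equation~\eqref{eq:ext} is the universal property of context extension.
  So $\CQ$ is a CwF, and $qt=|t|$ defines a morphism.
  It is surjective on contexts and on each set of substitutions.
  It is a strong contextual equivalence, since Lemma~\ref{lem:basic}(2) lets us choose a representative at any prescribed lift of its type.

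  If $q\Gamma=q\Gamma'$, there is therefore $\sigma:\Gamma\to\Gamma'$ with $q\sigma=\id$.
  We call such a $\sigma$ a \emph{conversion}.
  Its components are $\sim$-related to the variables of $\Gamma$, and substituting along it does not change images under $q$.

  \emph{The operations.}
  We first observe that $q(\lambda b)$ depends only on $q(\Gamma.A)$ and $qb$.
  Indeed, given a second representative $b'$ over $\Gamma'.A'$, a conversion lets us assume $\Gamma'=\Gamma$.
  Then $A\sim A'$, and any $u:A$ with $u\sim x'$ defines a conversion $\Gamma.A'\to\Gamma.A$.
  Thus $b[u]\sim b'$, and Lemma~\ref{lem:lambda} applies.

  We now treat the operations and equations of $\Th_w$ in order.
  Since $q$ preserves the earlier operations, a list of arguments over $q\Gamma$ lifts, one argument at a time, to a list $\vec m$ over $\Gamma$.
  Equations therefore pass to $\CQ$.
  For an operation $o$, we put $o(q\vec m)=q(o(\vec m))$.
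  To see that this is well defined, let $\lambda\vec m$ be the list obtained by abstracting each $m_i$ over $\Delta_i$.
  By the strict $\beta$-rule, $o(\vec m)=t_o[\lambda\vec m]$, where $t_o=o(f_1\,\vec x_1,\dots,f_k\,\vec x_k)$ is a fixed term over a closed telescope of function variables $f_i$.
  Hence $q(o(\vec m))=(qt_o)[q(\lambda\vec m)]$, which depends only on $q\vec m$ by our observation.
  The new operation commutes with substitution because substitutions lift.

  An instance of a marked equation in $\CQ$ lifts in the same way to an instance $p:\Id(a,b)$ in $\CC_0$.
  There $\widehat p$ gives $a\approx b$, while $\widetilde p$, Lemma~\ref{lem:basic}(3) and $\J^o_\beta$ give $p\approx[\widehat p]\sim[\refl^o]\approx\refl$.
  So $\CQ$ is a model of $\Th_s$.

  \emph{The factorization.}
  Suppose $q\Gamma=q\Gamma'$.
  We show by induction on the length that $K\Gamma=K\Gamma'$, and that $qt=qt'$ implies $Kt=Kt'$ for $t$ over $\Gamma$ and $t'$ over $\Gamma'$.
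  The first claim is trivial for empty contexts, and otherwise is the induction hypothesis applied to the last types.
  For the second, take a conversion $\sigma:\Gamma\to\Gamma'$.
  The components of $K\sigma$ are the variables of $K\Gamma$, so $K\sigma=\id$.
  As $t\sim t'[\sigma]$, we get $Kt=Kt'$.
  Substitutions are lists of terms, so $\overline K(qx)=Kx$ is well defined on all of $\CQ$.
  It preserves the structure because arguments lift along $q$.
\end{proof}

\section{The kernel of a morphism as a two-level model}\label{sec:kernel}

In this section $F:\CW\to\CD$ is any morphism of models of $\Th_w$ whose target is a regular model of $\Th_s$.
We want the outer paths of $\CW$ to be the inner paths that $F$ sends to $\refl$.
A context with an outer path variable must then record this constraint, so we equip contexts and outer types with predicates.

The technique is proof-irrelevant gluing~\cite{MS93,KHS19}, in the style of the subset interpretation of type theory~\cite{NPS90}.
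Erasing the predicates gives back the model $\CW^\simeq$ of~\cite[Construction 8.2]{Boc20}, and the idea of relating outer paths to $\refl$ comes from the displayed model of~\cite[Theorem 8.3]{Boc20}.

A \textbf{predicate} on a context $\Gamma$ of $\CW$ is a sieve on $F\Gamma$, that is, a set of substitutions $\gamma:\Theta\to F\Gamma$ of $\CD$ closed under precomposition.
We write $\top$ for the largest one.
For a term $a$ over $\Gamma$ we abbreviate $(Fa)[\gamma]$ to $a\ev\gamma$.
A substitution into $F(\Gamma.A)$ is a pair $(\gamma,v)$ with $v:A\ev\gamma$, and $\gamma^+:\Theta.A\ev\gamma\to F(\Gamma.A)$ denotes the extension of $\gamma$ by a variable.

\begin{con}\label{con:kernel}
  We construct a model $\CM$ of $\Th_{w,2,e}$, with morphisms $I:\CW\to\CM$ and $U:\CM\to\CW$ of models of $\Th_w$ such that $UI=\id$.
\end{con}
\begin{proof}[Construction]
  A context is a pair $(\Gamma,\Phi)$, where $\Phi$ is a predicate on $\Gamma$.
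  A substitution $(\Delta,\Psi)\to(\Gamma,\Phi)$ is a substitution $\sigma:\Delta\to\Gamma$ with $F\sigma\circ\Psi\subseteq\Phi$.
  The inner types, terms and operations over $(\Gamma,\Phi)$ are those of $\CW$ over $\Gamma$.
  The empty context carries $\top$, and the extension by $A$ is $(\Gamma.A,\{(\gamma,v):\gamma\in\Phi\})$.
  This is a model of $\Th_w$.
  We put $I\Gamma=(\Gamma,\top)$ and $U(\Gamma,\Phi)=\Gamma$.

  An outer type over $(\Gamma,\Phi)$ is a pair $(A,P)$ of a type $A$ over $\Gamma$, of any level, and a predicate $P$ on $\Gamma.A$.
  Substitution acts on $P$ by inverse image.
  An outer term of $(A,P)$ is a term $a:A$ such that
  \begin{equation}\label{eq:valid}
    (\gamma,a\ev\gamma)\in P\qquad\text{for all }\gamma\in\Phi.
  \end{equation}
  The context $(\Gamma.A,\{(\gamma,v)\in P:\gamma\in\Phi\})$ is the extension by $(A,P)$.
  In particular, extensions by singletons exist.
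  The outer type formers are
  \begin{align*}
    \tm\,A&=(A,\ \top),\\
    \Id^o(x,y)&=\bigl(\Id(x,y),\ \{(\gamma,v): x\ev\gamma=y\ev\gamma\text{ and }v=\refl\}\bigr),\\
    \Pi^o(A,(B,P))&=\bigl(\Pi(A,B),\ \{(\gamma,\lambda w):(\gamma^+,w)\in P\}\bigr),
  \end{align*}
  using Lemma~\ref{lem:levels} in the last line.
  These sets are sieves, and the definitions commute with substitution.

  Each operation of $\Id^o$ and $\Pi^o$ is interpreted by the inner operation of the same name.
  Stability under substitution and the strict $\beta$-rule are then inherited from $\CW$, and only~\eqref{eq:valid} has to be checked.
  Fix $\gamma\in\Phi$.
  \begin{itemize}
    \item For $\refl^o$ the condition is immediate.
    \item For $\J^o$ applied to $d$ and $p:\Id^o(x,y)$, we have $y\ev\gamma=x\ev\gamma$ and $p\ev\gamma=\refl$.
      By regularity, the value at $\gamma$ is $d\ev\gamma$, and the condition to be checked is the one that $d$ satisfies.
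      The value of $\J^o_\beta$ at $\gamma$ is $\refl$, again by regularity.
    \item For $\lambda^o b$, use the condition on $b$ at $\gamma^+$, which lies in the predicate of the extended context.
    \item For $\app^o(f,a)$, we have $f\ev\gamma=\lambda w$ with $(\gamma^+,w)\in P$.
      The value at $\gamma$ is $w[a\ev\gamma]$, and the condition follows by precomposing with $(\id,a\ev\gamma)$.
    \item For the four extensionality operations, $f\ev\gamma$ and $g\ev\gamma$ are abstractions.
      The condition on $h$ says that their bodies are equal and that $h\ev\gamma=\lambda x.\,\refl$.
      By regularity, all four values at $\gamma$ are $\refl$, between equal endpoints.
  \end{itemize}

  Finally, let $p:\Id(a,b)$ be an instance of a marked equation.
  We put $\widehat p=p$, which satisfies~\eqref{eq:valid} because $\CD$ is a model of $\Th_s$.
  The term $[\widehat p]$ is now the inner transport of $\refl$ along $p$.
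  We define $\widetilde p:\Id(p,[\widehat p])$ by inner path induction on $p$, with base case $\J_\beta^{-1}$.
  Since $p\ev\gamma=\refl$, regularity gives $[\widehat p]\ev\gamma=\refl$ and $\widetilde p\ev\gamma=\refl$.
\end{proof}

\section{The coherence theorem}\label{sec:main}

\begin{prop}\label{prop:lift}
  Let $\CW$ be a contextual model of $\Th_w$ such that $\CH=L_{w,2,e}\CW$ is acyclic.
  Let $G:L_s\CW\to\CD$ be a morphism to a regular model of $\Th_s$.
  For every type $A$ over $\Gamma$ in $\CW$ and every term $a:\eta A$ over $\eta\Gamma$, there is $a_0:A$ such that $G\eta a_0=Ga$.
\end{prop}
\begin{proof}
  Apply Construction~\ref{con:kernel} to $F=G\eta$.
  The universal property of $\CH$ gives a morphism $R:\CH\to\CM$ of models of $\Th_{w,2,e}$ with $R\iota=I$.
  Let $r:\CH_0\to\CW$ be the restriction of $UR$ to the inner contextual core.
  As $\CW$ is contextual, we may regard $\iota$ as a morphism into $\CH_0$, and then $r\iota=\id$.

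  The morphism $R$ sends each context of $\CH_0$ to a context with predicate $\top$, so we can take $\gamma=\id$ in~\eqref{eq:valid}.
  Thus, over these contexts, every outer path $e:\Id^o(x,y)$ between inner terms satisfies $Frx=Fry$ and $F(Re)=\refl$.
  For a path $e$ between types, regularity then gives $Fr(e_*u)=Fru$.
  Hence $Fr$ identifies $\sim$-related terms.

  Proposition~\ref{prop:quotient} now provides $q:\CH_0\to\CQ$ and $\overline K:\CQ\to\CD$ with $\overline Kq=Fr$.
  Since $\CQ$ is a model of $\Th_s$, there is also $j:L_s\CW\to\CQ$ with $j\eta=q\iota$.
  \[ \begin{tikzcd}
      \CW \ar[r,"\iota"] \ar[d,"\eta"'] & \CH_0 \ar[r,"r"] \ar[d,"q"] & \CW \ar[d,"G\eta"] \\
      L_s\CW \ar[r,"j"'] & \CQ \ar[r,"\overline K"'] & \CD
    \end{tikzcd} \]
  The top row is the identity, so $\overline Kj\eta=G\eta$, and $\overline Kj=G$ by the universal property of $\eta$.

  The term $ja$ has type $q\iota A$.
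  Since $q$ is a strong contextual equivalence, $ja=qb$ for some $b:\iota A$.
  Then $a_0=rb$ has type $A$, and $G\eta a_0=\overline Kqb=\overline Kja=Ga$.
\end{proof}

\begin{thm}\label{thm:main}
  Let $\Th_w$ be a type theory with cumulative universes, weak identity types and $\Pi$-types with a strict $\beta$-rule.
  Let $\Th_s$ be its extension by a family $\Th_e$ of marked equations, and assume that $\Th_s$ is regular.
  If $L_{w,2,e}\CW$ is acyclic for every cellular model $\CW$, then $\eta$ is a strong contextual equivalence at every cofibrant contextual model.
  In particular, $\Th_w$ and $\Th_s$ are Morita equivalent.
\end{thm}
\begin{proof}
  For a cellular model $\CW$, take $G=\id$ in Proposition~\ref{prop:lift}.
  For a cofibrant model $\CW'$, choose a cellular $\CW$ and morphisms $i:\CW'\to\CW$ and $\pi:\CW\to\CW'$ with $\pi i=\id$.
  Given $a:\eta A$ in $L_s\CW'$, lift $(L_si)\,a$ to $a_0:iA$.
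  By naturality of $\eta$, the term $\pi a_0:A$ is a lift of $a$.
\end{proof}

\subsection*{Towards the non-regular case}

The following holds whatever $\Th_e$ is, even if $\J_\beta$ is not marked.
Say that a morphism $F$ \textbf{reflects inhabitation} if a type $A$ is inhabited whenever $FA$ is.

\begin{cor}\label{cor:nonregular}
  Assume the hypotheses of Theorem~\ref{thm:main}, except regularity.
  \begin{enumerate}
    \item At every cofibrant contextual model, $\eta$ reflects inhabitation.
    \item Suppose that, for each cellular $\CW$, some morphism from $L_s\CW$ to a regular model of $\Th_s$ reflects inhabitation.
      Then $\Th_w$ and $\Th_s$ are Morita equivalent.
  \end{enumerate}
\end{cor}
\begin{proof}
  The retract argument above reduces both claims to cellular models.
  For (1), apply Proposition~\ref{prop:lift} with $\CD$ the terminal model, which satisfies all equations.
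  For (2), apply it to the given morphism $G$.
  Then $\refl$ inhabits $G(\Id(\eta a_0,a))$, so $\Id(\eta a_0,a)$ is inhabited.
\end{proof}

\begin{rem}\label{rem:needed}
  We explain why the original proof also requires regularity.
  The proof of~\cite[Theorem 8.3]{Boc20} uses the morphism $r:L_{w,2,e}\CW\to\CW^\simeq$, which replaces each outer operation by the inner one.
  In the displayed model constructed there, a displayed term over an outer path $e$ is a proof that $\iota re\sim\refl$.
  The omitted case has to supply such proofs for the four outer extensionality operations.

  Let $\CW$ be freely generated by a type $A$, a family $B$, a term $b:B$ over $A$, and a term $a:A$.
  Instantiate the four operations at $f=g=\lambda^o b$ and $h=\lambda^o x.\,\refl^o$.
  The omitted case then asserts that the four inner operations, at $\lambda b$ and $\rho_{\lambda b}$, are $\sim$-related to $\refl$.
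  Reading outer equality as the strict equality of $L_s\CW$, as in~\cite[Construction 7.7]{Boc20}, shows that they are equal to $\refl$ in $L_s\CW$.
  This instance is generic, so the same equations hold in every model of $\Th_s$.
  Together with the marking of $\J_\beta$, they are exactly Definition~\ref{def:regular}.
\end{rem}

By Corollary~\ref{cor:nonregular}(2), the printed statement would follow if imposing these four equations on the cellular models of $\Th_s$ always reflected inhabitation.
We leave this question open.

\end{document}
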